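# Global bifurcations in the two-sphere are algorithmically unsolvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm can list the phase portraits that occur in generic finite-parameter families of vector fields on the two-sphere. For every recursively enumerable set of integers we construct a phase portrait and a degeneracy of finite codimension with a marked hyperbolic saddle. The portrait occurs in a generic unfolding of the degeneracy exactly when the integer part of the characteristic number of that saddle, assumed non-integer, lies in the given set. The effect persists under perturbations of the family. It follows that, in every sufficiently large odd degree, no algorithm decides whether a planar polynomial vector field with coefficients in given intervals can have a certain fixed phase portrait.

## 1. Introduction: families whose phase portraits cannot be listed

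The study of a bifurcation usually ends with a list of the phase portraits that appear in a generic unfolding. Arnold's conjectures of 1985 [AAIS] predicted much more for the two-sphere, including the structural stability of generic families. Ilyashenko, Kudryashov and Schurov [IKS] disproved this by finding numerical and functional invariants. Later work found new mechanisms of instability [GKS], lowered the number of parameters needed for functional invariants [GK], and related the invariants to Diophantine approximation [IMS].

All these invariants describe how the phase portraits are arranged in the parameter space. They leave room for the most modest form of the program: given a degeneracy of finite codimension, find which portraits appear at all. The recent preprint [G] on the Hilbert–Arnold problem, which bounds the number of limit cycles in generic families, might encourage this hope.

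We show that even this cannot be done. The question whether one given portrait appears in a generic unfolding is as hard as Hilbert's tenth problem.

Arnold asked in [A] whether the basic problems of the qualitative theory are algorithmically solvable. Stability is known to be undecidable for right-hand sides written in the language of elementary analysis [CD], and for polynomial systems in higher dimensions [Kor, SLL]. In those results the undecidable problem is written into the exact formula for the vector field. Here the phase space is two-dimensional and the family is generic. The Diophantine equation is stored in the topology of the degenerate field, so no small perturbation of the family can damage it.

### 1.1 Basic definitions and notation

Vector fields and families are $C^\infty$-smooth, and $S^2$ is oriented. Two fields are *equivalent* if a homeomorphism takes the oriented orbits of one to those of the other. A *phase portrait* is an equivalence class.

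The *characteristic number* of a hyperbolic saddle is the absolute value of its negative eigenvalue divided by the positive one. A *saddle-node* always has one non-zero eigenvalue and multiplicity two. It is *contracting* if this eigenvalue is negative. In that case it has one unstable *central* separatrix and two stable *strong* separatrices, which bound its parabolic sector. An *expanding* saddle-node is obtained by time reversal. A *connection* is an orbit that is both an unstable and a stable separatrix.

**Definition 1.** Consider a field whose closed orbits are hyperbolic and whose singular points are hyperbolic or saddle-nodes. Its *class* $\mathbf T$ consists of all fields with these two properties that are equivalent to it by an orientation preserving homeomorphism. The *codimension* of $\mathbf T$ is the total number of saddle-nodes and connections.

An *unfolding* of $v\in\mathbf T$ is a germ of a finite-parameter family $\{v_\alpha\}$ with $v_0=v$. It is *generic* if the parameters that unfold the saddle-nodes and split the connections have independent differentials at $\alpha=0$.

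These parameters are described in Section 4.1. For our classes, genericity means transversality to $\mathbf T$. Thus every family close to a generic unfolding of $v$ is a generic unfolding of a field of $\mathbf T$ close to $v$.

**Definition 2.** A portrait *occurs* in an unfolding if $v_\alpha$ has this portrait for some arbitrarily small $\alpha$.

**Definition 3.** A set $\Omega\subset\mathbb R_+$ is *effectively open* if it is the union of a recursively enumerable set of open intervals with rational endpoints.

### 1.2 Main results

**Theorem 1.** *Let $\mathcal N$ be a non-empty recursively enumerable set of positive integers. There exist a class $\mathbf T$ of finite codimension with a marked saddle, and a phase portrait $\Pi$, with the following properties. The characteristic number $\lambda(v)$ of the marked saddle takes all positive values on $\mathbf T$. Let $v\in\mathbf T$ and $j<\lambda(v)<j+1$, where $j$ is an integer.*

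- *If $j\in\mathcal N$, then $\Pi$ occurs in every generic unfolding of $v$.*
- *If $j\notin\mathcal N$, then $\Pi$ occurs in no unfolding of $v$.*

*In particular, for a suitable fixed pair $(\mathbf T,\Pi)$ no algorithm decides, given $j$, which of the two cases takes place.*

**Theorem 2.** *There is a phase portrait $\Pi^\circ$ on $\mathbb R^2$ such that the following problem is undecidable for every sufficiently large odd $d$. Given an open interval with rational endpoints for each coefficient of a planar polynomial vector field of degree at most $d$, decide whether some field with coefficients in these intervals has the portrait $\Pi^\circ$.*

Both theorems follow from a more general one.

**Theorem 3.** *Let $\Omega\subset\mathbb R_+$ be non-empty and effectively open. There exist a class $\mathbf T$ of finite codimension with a marked saddle, and a portrait $\Pi$, such that $\lambda(\mathbf T)=\mathbb R_+$ and the following holds for every $v\in\mathbf T$.*

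*(a) If $\lambda(v)\in\Omega$, then $\Pi$ occurs in every generic unfolding of $v$.*

*(b) In any unfolding of $v$, if $\alpha$ is small and $v_\alpha$ has the portrait $\Pi$, then $\lambda(v_\alpha)\in\Omega$.*

Theorem 1 is the case $\Omega=\bigcup_{j\in\mathcal N}(j,j+1)$. The codimension of $\mathbf T$ is large, and we do not estimate it. The portrait $\Pi$ is itself degenerate: it has saddle-nodes and connections.

The idea of assembling arithmetic from geometric blocks is familiar from Mnëv's universality theorem [Mn]. Sparkling connections go back to Malta and Palis [MP] and are the main tool of [IKS]. Passage through vanished saddle-nodes was used to build complicated bifurcations in [KS] and [GK].

## 2. Arithmetic with bounded errors

This section turns the set $\Omega$ into a computation with real numbers that tolerates bounded errors. It uses no dynamics, apart from the motivation.

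### 2.1 Heuristic description

Let a connection be split by a small amount $\sigma$. We regard it as a wire that carries the large number $\xi=\log\log(1/|\sigma|)$. Smooth transition maps and passages near hyperbolic saddles change $\xi$ by a bounded amount. So almost everything that we cannot control in a generic family becomes a bounded error.

Saddle-nodes allow us to copy and add such numbers and to take logarithms. A separatrix that winds $n$ times along a suitable polycycle produces two numbers close to $n\tau$ and $(n+1)\tau$, where $\tau$ is a free parameter. We represent an integer $z$ by the number $zu$, where $u$ is a huge unit. Then bounded errors are harmless, and the winding expresses divisibility. Addition, divisibility and a crude size bound suffice to express any Diophantine equation.

### 2.2 Programs

**Definition 4.** A *program* is a finite list of real variables. It begins with the inputs $t$, $u$ and several pairs of inputs $(a_i,b_i)$, called *counters*. Every further variable is obtained from earlier ones by one of the operations
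$$x,\qquad x+y,\qquad x-y,\qquad \log x,\qquad \lambda x .$$
Here $\lambda>0$ is a parameter, and the last operation is used exactly once.

The *graph* of a program has a vertex for each variable and for each operation. An operation is joined to its arguments and to its result. A counter is regarded as an operation with no arguments and two results.

**Lemma 1 (Arithmetic Lemma).** *For every effectively open $\Omega$ there is a program with a connected planar graph and the following properties.*

*(a) For any $C,\Lambda>0$ there is $M$ such that the following holds. Suppose that $\lambda\le\Lambda$, all variables exceed $M$, and every counter satisfies*
$$|a_i-n_i(b_i-a_i)|\le Cn_i \tag{1}$$
*for some positive integer $n_i$. Then $\lambda\in\Omega$.*

*(b) Every point of $\Omega$ has a neighborhood $J$ such that the following holds. For any $C,M>0$ there are positive integers $n_i$ and numbers $t,u,\tau_i>M$ for which all variables exceed $M$ whenever $\lambda\in J$ and*
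$$|a_i-n_i\tau_i|\le Cn_i,\qquad |b_i-a_i-\tau_i|\le C. \tag{2}$$

The proof takes the rest of this section.

### 2.3 A system in positive integers

Consider the triples of positive integers $(z_1,z_2,z_3)$ with $z_1<z_2$ such that $(z_1/z_3,\,z_2/z_3)$ lies in one of the intervals that enumerate $\Omega$. These triples form a recursively enumerable set. By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], this set is the projection of the set of positive integer solutions of a polynomial equation.

Using new unknowns, rewrite that equation as a system of linear equations and equations $w=xy$. Replace each equation $w=xy$ by
$$(m+x+y)^2+m^2=(m+x)^2+(m+y)^2+2w,$$
where $m$ is a new unknown. After introducing more unknowns, we have only linear equations and equations $y=x^2$. Since $m$ is arbitrary, every admissible triple extends to solutions in which all the unknowns that get squared are as large as we wish.

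Now we remove the squares by a device of the kind used by Kosovskii [Kos]. For $x\ge4$, the equation $y=x^2$ implies
$$x\mid y,\qquad (x-1)\mid(y-1),\qquad (x+1)\mid(y-1),\qquad 4y\le x^3. \tag{3}$$
Conversely, let (3) hold with $x-1$ and $y-1$ positive. Then $y\ge x+2$, so $x\ge3$. The number $y-x^2$ is divisible by $x-1$, $x$ and $x+1$. Their least common multiple is at least $(x^3-x)/2\ge 4x^3/9$, while $|y-x^2|\le x^3/3$. Hence $y=x^2$.

Introduce unknowns for $x\pm1$ and $y-1$. We obtain a system $\Sigma$ in positive integers $z_j$ that consists of

- linear equations, written with non-negative integer coefficients on both sides;
- divisibilities $z_i\mid z_j$;
- bounds $4z_j\le z_i^3$.

Every solution of $\Sigma$ satisfies $(z_1/z_3,\,z_2/z_3)\subset\Omega$. Every triple of our set extends to solutions in which, for each bound, $z_j=z_i^2$ and $z_i$ is arbitrarily large.

### 2.4 The program

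Take a counter $(a_j,b_j)$ for each unknown $z_j$, and one more counter for each divisibility. For every counter $(a,b)$ include the variable $d=b-a$.

We write $A\prec B$ to say that the program computes $A$, $B$ and $B-A$. We write $|A-B|\prec t$ for the pair $A\prec B+t$, $B\prec A+t$. The program consists of the following items.

1. $\log t\prec\log u$, and $\log t+\log a\prec2\log u$ for every counter $(a,b)$.
2. $|d_j-u|\prec t$ for every unknown $z_j$.
3. $|d-a_i|\prec t$ and $|a-a_j|\prec t$ for the counter $(a,b)$ of a divisibility $z_i\mid z_j$.
4. $|A-B|\prec t$ for every linear equation. Here $A$ and $B$ are its two sides, with $z_j$ replaced by $a_j$ and the constant $1$ by $u$.
5. $\log a_j+2\log u\prec3\log a_i$ for every bound $4z_j\le z_i^3$.
6. $a_1+u\prec\lambda a_3$ and $\lambda a_3+u\prec a_2$.

Its graph is connected, since every input is linked to $u$.

*Proof of (a).* Take $M\ge C$ large and put $\delta=e^{-M}$. Then $t>C$. By item 1, $t\le\delta u$, and $ta\le\delta u^2$ for every counter.

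Suppose that a counter, with the integer $n$ from (1), satisfies $|d-hu|\le3ht$ for a positive integer $h$. Then $|a-nhu|\le4nht$. Hence $nh\le2a/u$, and
$$|a-nhu|\le 8ta/u\le8\delta u. \tag{4}$$
By item 2, this applies with $h=1$ to the counter of $z_j$. Thus $|a_j/u-n_j|\le8\delta$. Item 2 and (1) also give $|a_j-n_ju|\le2n_jt$.

By item 3, estimate (4) now applies with $h=n_i$ to the counter of $z_i\mid z_j$. Therefore $|nn_i-n_j|\le17\delta$, so $nn_i=n_j$.

For small $\delta$, item 4 shows that the integers $z_j=n_j$ satisfy the linear equations, and item 5 shows that they satisfy the bounds. So they solve $\Sigma$. If $8\delta(\Lambda+1)<1$, item 6 gives $n_1<\lambda n_3<n_2$. Hence $\lambda\in\Omega$.

*Proof of (b).* Multiplying a suitable triple by a large integer, we may assume that the given point lies in
$$J=\big((z_1+2)/z_3,\ (z_2-2)/z_3\big).$$
Extend the triple to a solution in which $z_j=z_i^2$ and $\log z_i>M+1$ for every bound.

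For the counter of $z_j$ take $n=z_j$, $\tau=u$. For the counter of $z_i\mid z_j$ take $n=z_j/z_i$, $\tau=z_iu$. Put $t=\sqrt u$ and let $u\to\infty$. Under (2), the differences in item 5 tend to $\log z_i$, and all the other variables tend to $+\infty$. The convergence is uniform over $\lambda\in J$ and the inputs allowed by (2).

### 2.5 Removal of crossings

We use a standard crossover for planar circuits; compare [DKMR]. Draw the graph so that all values travel downwards and only double crossings appear. After inserting copy operations, we may assume that the two edges at a crossing start at variables $x$ (on the left) and $y$ (on the right) placed just above it.

Compute $z=x+y$ in the middle. Below it, compute $z-x$ on the left and $z-y$ on the right. This exchanges $x$ and $y$ without a crossing. The new variables exceed $M$ whenever $x$ and $y$ do, so (a) and (b) are preserved. Lemma 1 is proved. ∎

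## 3. A class of degenerate vector fields that carries a program

We now fix the program of Lemma 1 and construct the class $\mathbf T$. We first describe its separatrices as a directed plane graph.

### 3.1 Conventions

An orbit that passes through a hyperbolic sector lies either to the left of both bounding separatrices or to the right of both, looking along the flow. We call the sector *left* or *right* accordingly.

Let $X$ be a saddle or an expanding saddle-node with a chosen incoming separatrix. Denote by $X^l$ and $X^r$ the outgoing separatrices that form a left and a right sector with it.

We use the following letters for vertices.

- $L$, $P$, $Q$, $R$ are hyperbolic saddles.
- $E$ is an expanding saddle-node, and $N$ is a contracting one. Both are called *permanent*: they will survive in $\Pi$. The edge that enters $N$ is always the strong separatrix bounding its left sector.
- $C$ is a contracting saddle-node called a *gate*. It will be absent in $\Pi$.

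For $P$, $N$ and $C$ only one outgoing separatrix is used, and we denote it by the same letter as the vertex. An arrow $\to$ denotes a connection. The notation $(\dots)\Rightarrow C$ means that the listed separatrices enter the interior of the parabolic sector of $C$, in this order from left to right.

Under a perturbation, a connection $e$ splits into an unstable separatrix $U_e$ and a stable separatrix $S_e$. The splitting is *positive* if $U_e$ lies to the left of $S_e$.

### 3.2 Blocks

A *block* is one of the plane graphs below. The separatrices $e_i$ are its *legs*; they will become connections with other blocks. All separatrices not mentioned in the second column are called *free*.

| Block | Edges | Prescribed connections |
|---|---|---|
| corner | $e_1\to R$, $\ R^l=e_2$ | $e_1\leadsto e_2$ |
| logarithm | $e_1\to E$, $\ E^l=e_2$ | $e_1\leadsto e_2$ |
| multiplier | $e_1\to E$, $\ E^l\to L$, $\ L^l\to N$, $\ N=e_2$ | $E^l\leadsto L$, $\ L^l\leadsto N$, $\ e_1\leadsto e_2$ |
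| fork with $m\ge1$ legs | $(P_0,\dots,P_m)\Rightarrow C\to Q_1$; $\ Q_i^r\to Q_{i+1}$ for $i<m$; $\ Q_i^l=e_i$ | $P_0\leadsto e_1$; $\ P_i\leadsto Q_i$ for $i\ge1$; $\ Q_i^r\leadsto e_{i+1}$ for $i<m$ |
| adder | $e_1\to E$, $\ (P,E^l)\Rightarrow C\to N\to Q$, $\ Q^l=e_2$, $\ Q^r=e_3$ | $E^l\leadsto N$, $\ e_1\leadsto Q$, $\ P\leadsto e_2$, $\ N\leadsto e_3$ |
| counter | $(P',P,E^l)\Rightarrow C\to N\to Q$, $\ Q^l\to E$, $\ Q^r\to Q'$, $\ Q'^{\,l}=e_1$, $\ Q'^{\,r}=e_2$ | $Q^l\leadsto E$, $\ E^l\leadsto N$, $\ P\leadsto Q$, $\ P'\leadsto Q'$, $\ Q^r\leadsto e_1$, $\ N\leadsto e_2$ |

The third column lists the connections that the *perturbed* field will be required to have. To the left of $\leadsto$ stands an unstable separatrix, and an incoming leg $e$ there means $U_e$. To the right, a vertex means its non-free stable separatrix, and an outgoing leg $e$ means $S_e$.

The counter has one cycle, $C\to N\to Q\to E\Rightarrow C$. All the other blocks are trees.

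```
      E <-----------------------+
      |                         |
      |     P   P'              |
      |      \  |               |
      +-------> C ---> N -----> Q
                                |
                                v
                       e2 <---- Q' ----> e1
```
*Figure 1. The counter. Free separatrices are not shown.*

We also use the mirror image of the corner, called the *right corner*, and the *reversed fork*, obtained from the fork by time reversal. The gate of a reversed fork is expanding.

Each leg has a *sign*, which is the sign of the splitting that the prescribed connections force on it. In the table all incoming legs are positive. All outgoing legs are negative, except for $e_3$ of the adder and $e_2$ of the counter. The mirror image changes the signs, and time reversal preserves them.

### 3.3 Assembly

In the plane graph of the program, replace every variable of degree $m$ by a fork with $m$ legs. Replace the operations as follows.

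- A copy, a logarithm and the multiplication by $\lambda$ become a corner, a logarithm and a multiplier respectively. The argument corresponds to $e_1$ and the result to $e_2$.
- A sum or a difference becomes an adder. The leg $e_3$ corresponds to the variable that is the sum of the other two. Since $e_1$ and $e_2$ may be interchanged, both cyclic orders of the three edges can be matched.
- A counter $(a,b)$ becomes a counter block, with $e_1$ for $a$ and $e_2$ for $b$.

Along each edge of the program we have to join two legs. To join an outgoing leg to an incoming one, insert one corner if their signs differ and two corners if they agree. Choose the corners left or right so that every connection has the same sign at both ends. To join two outgoing legs, join each of them in this way to a reversed fork with two legs.

We call the result the *scheme*. The saddle $L$ of its only multiplier is the *marked saddle*. The scheme has two evident properties.

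**(S1)** A directed path that leaves a block never returns to it. Indeed, every cycle of blocks contains a fork, and a fork has no incoming legs.

**(S2)** After all connections are split, every separatrix of a saddle or of a permanent saddle-node is either free or is named in exactly one prescribed connection. The prescribed connections form no directed cycle.

### 3.4 Extension to the whole sphere

An angle of a face is a *source angle* if both its sides are outgoing, and a *sink angle* if both are incoming. All other angles are hyperbolic sectors. A *cell* is a face with exactly one source angle and one sink angle.

**Step 1. Closing the gates.** The edges entering a contracting gate cut its parabolic sector into angles. We make each of them the sink angle of a cell.

In an adder or a counter, let the rightmost strong separatrix of $C$ come from the parabolic sector of $E$, next to $E^l$. This closes the rightmost angle.

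For any other angle, follow its two sides backwards along the boundary of the face until each reaches a free separatrix. Let these two free separatrices start at a common source. The sides are of three kinds.

- A strong separatrix of $C$ is itself free.
- A separatrix of a saddle $P$ is preceded by a free stable separatrix of $P$.
- The left side of $E^l$ in a counter leads around the cycle to the leftmost strong separatrix of $C$. In an adder it leads along $e_1$ to the adjacent corner. This is a right corner, because $e_1$ is positive, so we arrive at its free stable separatrix.

Treat the reversed forks in the same way, with time reversed.

**Step 2. Nodes.** Attach a separate source or sink to every remaining loose end. We obtain a connected plane graph with the following property.

**(S3)** Every vertex of the scheme other than a gate has a free separatrix whose node is joined to no other vertex of the scheme. Every gate has a free separatrix whose node is joined to no other saddle-node.

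**Step 3. Auxiliary saddles.** Each face is a disc whose boundary has $m$ source angles alternating with $m$ sink angles. Here $m\ge1$, since the connections form no directed cycle. If $m\ge2$, put an *auxiliary* saddle in the face and join it to four consecutive angles of these $2m$. This produces three cells and a face with $m-1$ source angles. Continue until all faces are cells. By Step 1, no auxiliary saddle is joined to a gate. Call the resulting graph $G$.

**Step 4. The vector field.** Take standard local models at the vertices of $G$, with arbitrary characteristic numbers at the saddles. Join them by flow boxes along the edges. Fill each cell with parallel orbits that go from its source angle to its sink angle. This gives a smooth field without closed orbits.

Finally, number the sources and sinks. Replace a small disc around the $j$-th of them by a *nest*: a disc with transversal boundary that contains one hyperbolic singular point surrounded by $2j$ hyperbolic limit cycles, all running counterclockwise. When we speak about separatrix graphs, we regard each nest as one node.

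Let $\mathbf T$ be the class of this field, and let $k$ be its codimension. Clearly $\lambda(\mathbf T)=\mathbb R_+$.

The names of the vertices are intrinsic on $\mathbf T$. Indeed, nests are distinguished by their numbers of cycles, and saddle-nodes by (S3). The auxiliary saddles are those with no connection and no edge to a gate. The other saddles are then distinguished by (S3).

## 4. Generic unfoldings of vector fields of class $\mathbf T$

Here we prove Theorems 3 and 2. One ingredient, the Block Lemma, is only stated; its proof is postponed to Section 5.

### 4.1 Parameters and the genericity assumption

Let $\{v_\alpha\}$ unfold $v\in\mathbf T$. We use the following normal form theorem [IY]. For any finite $r$, near a contracting saddle-node there are coordinates, $C^r$-smooth jointly in the point and in $\alpha$, in which $v_\alpha$ is a positive multiple of
$$\dot x=\frac{x^2+\varepsilon(\alpha)}{1+\beta(\alpha)x},\qquad \dot y=-y,\qquad \varepsilon(0)=0. \tag{5}$$
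For an expanding saddle-node, reverse the time. We fix a large $r$. The saddle-node persists for $\varepsilon=0$, disappears for $\varepsilon>0$, and splits into a saddle and a node for $\varepsilon<0$. We continue its separatrices to all small $\alpha$ as the corresponding coordinate half-axes.

For each connection $e$ choose a cross-section with a coordinate that increases to the left. Let $\sigma_e(\alpha)$ be the coordinate of $U_e$ minus that of $S_e$. On the central separatrix of a gate we use a section $\{x=\rho\}$ with the coordinate $y$ from (5).

The unfolding is generic if the map $\alpha\mapsto(\varepsilon,\sigma)\in\mathbb R^k$ has rank $k$ at zero. Any unfolding can be included in a generic one by adding $k$ parameters.

As usual [S], persistence of all saddle-nodes and connections defines near $v$ a $C^1$ submanifold of codimension $k$, and genericity is transversality to it. The fields of this submanifold belong to $\mathbf T$: their other separatrices keep their limits, and there is no monodromic polycycle that could produce closed orbits.

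**Definition 5.** A field $v_\alpha$ is *admissible* if all permanent saddle-nodes persist and all gates have disappeared. It is *tuned* if it is admissible and has all the prescribed connections.

### 4.2 Routes of the orbits

Let $v_\alpha$ be admissible, with $\alpha$ small. Consider an orbit that runs close to an edge of $G$. What happens at the end of this edge depends on the vertex.

- At a saddle or a permanent saddle-node, the orbit either tends to this point or leaves close to one of its unstable separatrices.
- At a contracting gate, it leaves close to the central separatrix. By (5), the distance tends to zero with $\alpha$, whatever the earlier history of the orbit.
- At an expanding gate, it enters the cells of Step 1. So it either goes to a nest, or follows an edge to a saddle $P_i$, whose unstable separatrices go to nests.

Thus the orbit follows a directed path in $G$ until it is absorbed. The errors do not accumulate, because a long path has to return regularly to the gate of a counter.

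By (S1), a prescribed connection can be realized only along a path inside its own block. This path is unique, up to the number of turns around the cycle of a counter.

### 4.3 The portrait $\Pi$

**Lemma 2.** *For all unfoldings of all fields of class $\mathbf T$, the tuned fields with sufficiently small $\alpha$ have one and the same phase portrait $\Pi$. Conversely, if $\alpha$ is small and $v_\alpha$ has the portrait $\Pi$, then $v_\alpha$ is tuned.*

Tuned fields exist by Section 4.5, since $\Omega\ne\varnothing$.

*Proof.* Let $w=v_\alpha$ be tuned. We first check that $w$ has no closed orbits outside the nests. Every orbit of $v$ either enters a nest or tends to a saddle or a saddle-node. So, for small $\alpha$, such a closed orbit would pass close to a saddle or a saddle-node of $v$. It cannot meet the parabolic sector of a permanent saddle-node. By Section 4.2, it must then run along the cycle of some counter. Hence it separates $P'$ from $Q'$, which contradicts the connection $P'\leadsto Q'$.

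By (S2), every separatrix of $w$ is either a prescribed connection or the continuation of a separatrix of $v$ that is free or belongs to an auxiliary saddle. A separatrix of the second kind ends in a nest or inside the parabolic sector of a permanent saddle-node. It keeps this end, and its place in the cyclic order there, under the perturbation.

So the vertices, the edges and the cyclic orders of the separatrix graph of $w$ do not depend on $w$. The connections form no directed cycle. By the Poincaré–Bendixson theorem, all limit sets are singular points once the nests are collapsed. The faces of the graph are then strips of parallel orbits, so the graph is connected.

A connected graph on the sphere is determined by its cyclic orders up to an orientation preserving homeomorphism. When all limit sets are singular points of our types, the embedded directed separatrix graph determines the portrait; this is a special case of the Leontovich–Maier theorem [ALGM]. The first assertion follows. Note that the numbers of turns in the counters are not visible in $\Pi$.

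Now let $H$ be an equivalence from a tuned field $w$ to $w'=v_\alpha$, with $\alpha$ small. We show that $H$ respects all the names.

*Nests.* Define the rank of a sink or a source as the number of closed orbits that bound a disc containing this point and no other singular point. The ranks for $w$ are $2,4,6,\dots$

The field $w'$ has the same nests, and the center of the $j$-th one has rank at least $2j$. Since $H$ preserves the number of sinks and sources, no saddle-node has split. Since it preserves the sum of the ranks, the ranks for $w'$ are exactly $2j$. Hence $H$ takes the cycles of each nest to those of the nest with the same number. In particular, $H$ preserves orientation.

*Saddle-nodes.* Let $q'$ be a saddle-node of $w'$ that continues a vertex $q$ of the scheme. It has a separatrix ending in the nest given by (S3). The same is then true for the saddle-node $H^{-1}(q')$ of $w$. By (S2) and (S3), $H^{-1}(q')$ is the vertex $q$. So $q$ is permanent. The fields $w$ and $w'$ have equally many saddle-nodes, hence $w'$ is admissible.

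*Saddles.* In an admissible field the auxiliary saddles have no connections. In $w$ every saddle of the scheme has one. So $H$ permutes the saddles of the scheme. The argument just used for saddle-nodes shows that this permutation is trivial.

At each vertex, $H$ respects the separatrix given by (S3) and the cyclic order. Therefore it respects all the separatrices, and $w'$ has all the prescribed connections. ∎

### 4.4 Relations imposed by the blocks

Fix a generic unfolding. Let $\mathcal B$ be a small closed ball around zero in the submanifold of parameters for which all permanent saddle-nodes persist.

The *parameters of a block* are the $\sigma_e$ of its legs and inner connections, and the $\varepsilon$ of its gate. The *value* of a leg is
$$\xi_e=\log\log(1/|\sigma_e|).$$

**Lemma 3 (Block Lemma).** *If $\mathcal B$ is small, there are constants $C_0,\tau_0$ and, for each block, a continuous map $\Psi(\tau,\alpha)$ into the space of its parameters with the properties below. The map is defined for $\alpha\in\mathcal B$ and $\tau\ge\tau_0$. For an adder, $\tau=(\tau_1,\tau_2)$ with $\tau_1,\tau_2\ge\tau_0$. For a counter, $\Psi$ also depends on an integer $n\ge1$.*

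1. *An admissible field $v_\alpha$, $\alpha\in\mathcal B$, has the prescribed connections of the block if and only if the parameters of the block at $\alpha$ equal $\Psi(\tau,\alpha)$ for some $\tau$ (and $n$).*
2. *The map $\Psi$ gives a positive $\varepsilon$ to the gate and the signs of Section 3.2 to the legs. It tends to zero as all components of $\tau$ tend to infinity, uniformly in $\alpha$ and $n$.*
3. *The values that $\Psi$ gives to $e_1,e_2,\dots$ differ by at most $C_0$ from the following nominal values.*

| Block | Nominal values |
|---|---|
| corners, fork, reversed fork | $\tau$ on every leg |
| logarithm | $\tau,\ \log\tau$ |
| multiplier | $\tau,\ \lambda(v_\alpha)\,\tau$ |
| adder | $\tau_1,\ \tau_2,\ \tau_1+\tau_2$ |

*For a counter, the values $a$ and $b$ of $e_1$ and $e_2$ satisfy*
$$|a-n\tau|\le C_0n,\qquad |b-a-\tau|\le C_0. \tag{6}$$

The second argument of $\Psi$ reflects the dependence of all transition maps on the parameter. So assertion 1 is an implicit equation for $\alpha$.

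### 4.5 Proof of Theorem 3

**Assertion (b).** We may assume that the unfolding is generic. By Lemma 2, the field $v_\alpha$ is tuned, so Lemma 3 applies to every block.

Read $t$ and $u$ from one leg of each of their forks. Read the pairs $(a_i,b_i)$ from the legs of the counters. By (6), they satisfy (1) with $C=2C_0$.

Run the program exactly on these inputs, with $\lambda=\lambda(v_\alpha)$. All the operations are Lipschitz when their arguments exceed $1$, and all leg values tend to $+\infty$ as $\alpha\to0$. By induction along the program, each variable differs by a bounded amount from the leg values of its fork. So, for small $\alpha$, all variables exceed the number $M$ from Lemma 1(a). Hence $\lambda(v_\alpha)\in\Omega$.

**Assertion (a).** Pass to a $k$-parameter subfamily on which $\alpha=(\varepsilon,\sigma)$ is a chart. Take $\mathcal B$ so small that $\lambda(v_\alpha)$ stays in the interval $J$ of Lemma 1(b). Apply that lemma with $C=C_0$ and a large $M$. It provides $n$ and $\tau$ for every counter. It also provides $t$ and $u$, which we take as $\tau$ for their forks.

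We have to choose $\tau$ for the remaining blocks so that the two blocks at each leg assign the same $\sigma_e$ to it, and the resulting parameters coincide with $\alpha$. We do this by a fixed point argument.

The order of the computation gives each leg a *producing* and a *consuming* block. This order need not agree with the direction of the flow. Each remaining block consumes one leg, or two legs if it is an adder. The nominal values of the consumed legs determine its $\tau$.

Take $\alpha\in\mathcal B$ and a number $r_e\in[-2C_0,2C_0]$ for each leg. Following the order of the computation, put
$$x_e=(\text{nominal value of } e\text{ in its producing block})+r_e,$$
and choose $\tau$ in each consuming block so that the consumed legs have the nominal values $x_e$. For a counter, take as nominal values the actual values given by $\Psi(\tau,\alpha)$. They satisfy (2).

By induction, the numbers $x_e$ differ from the corresponding variables of the program by at most a constant independent of $M$. Hence all the $\tau$ tend to infinity with $M$, uniformly in $(\alpha,r)$.

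Let $\xi'_e$ and $\xi''_e$ be the values given to $e$ by the maps $\Psi$ of its producing and consuming blocks. Then
$$|\xi'_e-(x_e-r_e)|\le C_0,\qquad|\xi''_e-x_e|\le C_0 .$$
So the number $\tilde r_e=r_e+\xi'_e-\xi''_e$ lies in $[-2C_0,2C_0]$.

Let $\tilde\alpha$ be the point whose coordinates are given by the maps $\Psi$, where for each leg we use its producing block, and $\varepsilon=0$ at the permanent saddle-nodes. By Lemma 3, $\tilde\alpha\to0$ uniformly as $M\to\infty$.

Thus, for large $M$, the map $(\alpha,r)\mapsto(\tilde\alpha,\tilde r)$ is a continuous map of the product of $\mathcal B$ and a cube into itself. By Brouwer's theorem it has a fixed point. There $\xi'_e=\xi''_e$ for every leg. The signs agree as well, so both blocks assign the same $\sigma_e$ to $e$. By Lemma 3 the field $v_\alpha$ is tuned.

Letting $M\to\infty$, we get tuned fields with arbitrarily small $\alpha$. By Lemma 2 they have the portrait $\Pi$. ∎

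### 4.6 Polynomial vector fields

We deduce Theorem 2. Let $\mathcal N$ be recursively enumerable but not recursive. Apply Theorem 3 to
$$\Omega=\bigcup_{j\in\mathcal N}I_j,\qquad I_j=\Big(2+\frac1{j+1},\ 2+\frac1j\Big).$$
Take $v\in\mathbf T$ with $\lambda(v)=2$. Remove from the sphere a source at the center of a nest. Identify the rest with $\mathbb R^2$ so that $v$ is *inward*, by which we mean that $\langle v(x),x\rangle<0$ for $|x|\ge1/2$. Let $\Pi^\circ$ be $\Pi$ with this source removed.

Fix a cut-off function $0\le\chi\le1$ equal to $1$ for $|x|\le0.6$ and to $0$ for $|x|\ge0.7$. For a polynomial field $p$, the field $\hat p=\chi p+(1-\chi)v$ is smooth on $S^2$.

If $p$ is inward, then $p$ and $\hat p$ are equivalent on $\mathbb R^2$. Equivalences of the plane extend to the sphere, and the equivalences in Lemma 2 respect the nests. So, for an inward $p$ with $\hat p$ close to a field of $\mathbf T$, the field $p$ has the portrait $\Pi^\circ$ if and only if $\hat p$ has the portrait $\Pi$.

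Polynomials are dense in the smooth functions on a closed disc. Choose polynomial fields $q_0,\dots,q_k$ such that the family $v+\chi\sum\alpha_iq_i$ is transversal to $\mathbf T\cap\{\lambda=2\}$. Choose a polynomial field $p_0$ that is $C^r$-close to $v$ on $\{|x|\le2\}$. For $d=2m+1$ consider the fields
$$p_0-|x|^{2m}x+\sum\alpha_iq_i .$$
For large $m$ and small $\alpha$ they are inward, and the term $|x|^{2m}x$ is $C^r$-small on the support of $\chi$.

By transversality, one of these fields, $p_*$, satisfies $\hat p_*\in\mathbf T$ and $\lambda(\hat p_*)=2$. The family $\{\hat p:\deg p\le d\}$ is transversal to $\mathbf T\cap\{\lambda=2\}$ at $p_*$. All fields of degree at most $d$ close to $p_*$ are inward, because $\langle p_*(x),x\rangle\le-c|x|^{d+1}$ for $|x|\ge1/2$ and some $c>0$.

Fix a small open rational box $B_1\ni p_*$ in the coefficient space on which Theorem 3(b) holds. On $B_1$, the function $\lambda$ is semialgebraic over $\mathbb Q$. Fix a closed rational box $B_0\subset B_1$ with $p_*$ in its interior.

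Given $j$, let $Z_j$ be the compact set of those $p\in B_0$ for which $\lambda$ equals the midpoint of $I_j$. By exhaustive search and Tarski's decision procedure, we can find finitely many open rational boxes that cover $Z_j$ and lie in $B_1\cap\{\lambda\in I_j\}$.

If $j\notin\mathcal N$, none of these boxes contains a field with the portrait $\Pi^\circ$, by Theorem 3(b). If $j\in\mathcal N$ is large, then $Z_j$ contains a point where our family meets $\mathbf T$ transversally. By Theorem 3(a), one of the boxes contains a field with the portrait $\Pi^\circ$.

An algorithm for the problem of Theorem 2 would therefore decide whether $j\in\mathcal N$ for all large $j$. This is impossible. ∎

## 5. Asymptotics of the prescribed connections

It remains to prove the Block Lemma. Put $\ell(x)=\log(1/x)$, so that $\xi_e=\log\ell(|\sigma_e|)$. We write $f\asymp g$ if $f/g$ lies between two positive constants. All estimates are uniform in $\alpha\in\mathcal B$ and in $n$.

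### 5.1 Correspondence maps

Consider a hyperbolic sector of a saddle or a permanent saddle-node. Its correspondence map $\Delta$ takes the distance from an orbit to the incoming separatrix to its distance from the outgoing one. Distances are measured on the chosen cross-sections. The map is increasing, is defined on a fixed interval $(0,x_0]$, and is continuous in $(x,\alpha)$.

For a hyperbolic saddle with the characteristic number $\mu=\mu(\alpha)$, we have by [IKS, §4.2]
$$\Delta(x)\asymp x^{\mu},\qquad \Delta'(x)\asymp x^{\mu-1}. \tag{7}$$
In particular, $\log\ell(\Delta(x))=\log\ell(x)+O(1)$.

For the field (5) with $\varepsilon=0$, the time needed to travel from a small $x>0$ to $\{x=\rho\}$ is $1/x+O(\ell(x))$. A $C^2$ change of the chart multiplies $1/x$ by a positive constant and adds $O(1)$. Hence
$$\ell(\Delta_N(x))=\frac{c_N}{x}+O(\ell(x)). \tag{8}$$
The map of an expanding saddle-node is the inverse of such a map, so
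$$\frac{c_E}{\Delta_E(x)}=\ell(x)+O(\log\ell(x)). \tag{9}$$
Here $c_N$ and $c_E$ are positive continuous functions of $\alpha$.

For a gate, take $\rho$ so small that the listed incoming separatrices cross the *entrance section* $\{x=-\rho\}$. For $\varepsilon>0$, the map from this section to $\{x=\rho\}$ is
$$y\mapsto\kappa y,\qquad \kappa=\exp\Big(-\frac2{\sqrt\varepsilon}\arctan\frac\rho{\sqrt\varepsilon}\Big). \tag{10}$$
The correspondence between small $\varepsilon>0$ and small $\kappa>0$ is a homeomorphism, so we use $\kappa$ instead of $\varepsilon$. On the entrance section, the distances between the listed separatrices are $\asymp1$.

By Section 4.2, each prescribed connection is an equation between the parameters of its block. The coefficients of this equation are the maps $\Delta$ and the positions of the separatrices on the entrance section. We take these coefficients at a point $\alpha\in\mathcal B$, regard the parameters of the block as independent unknowns, and solve the equations one after another. The solution is $\Psi(\tau,\alpha)$.

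In each case $\tau$ is defined through $\kappa$ or $\sigma_{e_1}$, so it is large when these parameters are small. Assertions 1 and 2 of the lemma will be clear from the formulas, and the estimates will give assertion 3.

### 5.2 Corner, logarithm and multiplier

The separatrix $U_{e_1}$ has to pass the first vertex on the left. Hence $\sigma_{e_1}=z>0$. Put $\tau=\log\ell(z)$.

For the corner, $\sigma_{e_2}=-\Delta_R(z)$, and its value is $\tau+O(1)$ by (7). The right corner is symmetric.

For the logarithm, $\sigma_{e_2}=-\Delta_E(z)$. By (9), $\Delta_E(z)\asymp e^{-\tau}$. So the value is $\log\tau+O(1)$.

In the multiplier both inner connections are unbroken, and $\sigma_{e_2}=-\Delta_N\Delta_L\Delta_E(z)$. By (7) and (9), $\Delta_L\Delta_E(z)\asymp e^{-\lambda\tau}$, where $\lambda=\lambda(v_\alpha)$. By (8), the value is $\lambda\tau+O(1)$.

### 5.3 Fork

Put $\tau=\log\ell(\kappa)$. After the gate, the distances between consecutive separatrices $P_0,\dots,P_m$ are $\asymp\kappa$.

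The connection $P_1\leadsto Q_1$ determines the splitting of the edge $C\to Q_1$. Then $P_0$ passes $Q_1$ on the left at a distance $\asymp\kappa$. So $P_0\leadsto e_1$ determines $\sigma_{e_1}<0$, and $|\sigma_{e_1}|\asymp\kappa^{\mu_1}$, where $\mu_i$ is the characteristic number of $Q_i$.

The separatrices $Q_1^r,P_2,\dots,P_m$ go on to $Q_2$, in this order from left to right. By (7) and the mean value theorem, their consecutive distances are $\asymp\kappa^{\mu_1}$. This is the same situation with one separatrix fewer.

By induction, all the parameters are determined, and $-\sigma_{e_i}\asymp\kappa^{\mu_1\cdots\mu_i}$. So every leg has the value $\tau+O(1)$. The reversed fork is treated by time reversal.

### 5.4 Adder

Again $\sigma_{e_1}=z>0$. Put $\tau_1=\log\ell(z)$ and $\tau_2=\ell(\kappa)$. Let $p$ be the distance between $P$ and $E^l$ on the entrance section.

The connection $E^l\leadsto N$ determines the splitting of $C\to N$. On the edge $N\to Q$, the separatrices $U_{e_1}$ and $P$ then lie to the left of the separatrix $N$, at the distances
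$$y=\Delta_N(\kappa\,\Delta_E(z)),\qquad y'=\Delta_N(\kappa p).$$
By (8) and (9), $\ell(y)\asymp e^{\tau_1+\tau_2}$ and $\ell(y')\asymp e^{\tau_2}$. In particular, $y\le y'/2$ if $\tau_0$ is large.

The connection $e_1\leadsto Q$ means that the splitting of $N\to Q$ equals $-y$. The last two connections give
$$\sigma_{e_2}=-\Delta^l_Q(y'-y),\qquad\sigma_{e_3}=\Delta^r_Q(y),$$
where the superscript indicates the sector. By (7), the values are $\tau_2+O(1)$ and $\tau_1+\tau_2+O(1)$.

### 5.5 Counter

#### 5.5.1 The return map

Put $\tau=\ell(\kappa)$. An orbit that goes around the cycle passes $N$, $Q$ and $E$ through their left sectors. So, after a full turn, each of the separatrices $N$, $Q^l$, $E^l$ comes back to the left of itself. If it passes to the left of the next stable separatrix at the first approach, it does so at every later approach.

Hence the connections $Q^l\leadsto E$ and $E^l\leadsto N$ must occur at the first approach. They determine the splittings of $Q^l\to E$ and $C\to N$. For the same reason, $N\leadsto e_2$ forces the splitting of $N\to Q$ to be negative. Denote it by $-s$.

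On the cross-section of $N\to Q$, let $y$ be the distance to the left of the separatrix $N$. An orbit with $y=s$ tends to $Q$. An orbit with $y<s$ leaves the cycle along $Q^r$. An orbit with $y>s$ returns at the point $\Phi(y-s)$, where
$$\Phi(z)=\Delta_N\big(\kappa\,\Delta_E(\Delta^l_Q(z))\big).$$
Let $\mu$ be the characteristic number of $Q$. By (7)–(9),
$$\ell(\Phi(z))=K\big(\ell(z)+O(\log\ell(z))\big),\qquad K=\frac{\mu\,c_N}{c_E\,\kappa}\asymp e^{\tau}. \tag{11}$$
In particular, $\Phi(z)\le z$ for small $z$ and large $\tau$.

Let $p<p'$ be the distances from $E^l$ to $P$ and $P'$ on the entrance section. The successive positions of these two separatrices are
$$y_1=\Delta_N(\kappa p),\quad y_{j+1}=\Phi(y_j-s);\qquad y'_1=\Delta_N(\kappa p'),\quad y'_{j+1}=\Phi(y'_j-s).$$
The connection $P\leadsto Q$ means that, for some $n\ge1$,
$$y_1,\dots,y_{n-1}>s,\qquad y_n=s. \tag{12}$$

#### 5.5.2 Existence and uniqueness

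For each $n$, condition (12) has exactly one solution $s_n>0$. Indeed, $s_1=y_1$. Suppose that $y_1,\dots,y_{n-1}$ exceed $s$ exactly for $s\in(0,s_{n-1})$. On this interval the function $y_n-s$ is continuous and strictly decreasing in $s$. It is positive near $0$. It is negative near $s_{n-1}$, where $y_n\to0$. Its unique zero is $s_n$, and the induction continues.

By strict monotonicity, $s_n$ is continuous in $(\tau,\alpha)$. Also $s_n\le y_1\to0$ as $\tau\to\infty$. From now on $s=s_n$.

#### 5.5.3 Estimates

For $j<n$ we have $s\le y_{j+1}\le y_j-s$. Therefore $y'_j>y_j\ge2s$. So subtracting $s$ changes $\ell(y_j)$ and $\ell(y'_j)$ by at most $\log2$.

Put $X_j=\ell(y_j)$ and $X'_j=\ell(y'_j)$. By (11),
$$X_{j+1}=KX_j\Big(1+O\Big(\frac{\log X_j}{X_j}\Big)\Big),\qquad j<n, \tag{13}$$
and the same holds for $X'_j$. By (8), $X_1\asymp K$ and $X'_1/X_1=p/p'+o(1)$ as $\tau\to\infty$.

For large $\tau$, both sequences at least double at each step. So the product of the error factors in (13) is $1+o(1)$, uniformly in $n$. Hence
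$$X_n\asymp K^n,\qquad X'_n/X_n=p/p'+o(1). \tag{14}$$

The ratio $p/p'$ is bounded away from both $0$ and $1$. Thus $y'_n\ge2s$, the separatrix $P'$ makes one more turn, and (13) applies to this turn too. Writing $y''=y'_{n+1}$, we get
$$\ell(y'')\asymp KX_n,\qquad\text{hence}\quad y''<s/2. \tag{15}$$
So $P'$ now leaves the cycle.

#### 5.5.4 The legs

Along the edge $Q^r\to Q'$ run three separatrices: $Q^r$, $P'$ and $N$, from left to right. The two gaps between them are
$$g_1=\Delta^r_Q(s-y'')\asymp s^{\mu},\qquad g_2=\Delta^r_Q(s)-\Delta^r_Q(s-y'')\asymp y''s^{\mu-1}.$$
Here we used (7) and (15). Since $\ell(s)=X_n$ and $K$ is large,
$$\ell(g_1)\asymp X_n,\qquad \ell(g_2)\asymp KX_n .$$

The connection $P'\leadsto Q'$ means that the splitting of $Q^r\to Q'$ equals $g_1$. The last two connections give
$$\sigma_{e_1}=-\Delta^l_{Q'}(g_1),\qquad\sigma_{e_2}=\Delta^r_{Q'}(g_2).$$
By (7) and (14), the values of these legs satisfy
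$$a=n\log K+O(1),\qquad b-a=\log K+O(1).$$
Since $\log K=\tau+O(1)$, this is (6).

The Block Lemma is proved, and with it Theorems 1–3. ∎

## 6. Consequences and open problems

### 6.1 Number theory inside generic families

Theorem 1 applies to any non-empty recursively enumerable set. For example, there is a degeneracy whose generic unfoldings contain a certain portrait exactly when the integer part of $\lambda\notin\mathbb Z$ is prime.

If $\mathcal N$ is not recursive, its complement is not recursively enumerable. So, if ZFC is consistent, there is an interval $(j,j+1)$ of values of $\lambda$ for which $\Pi$ does not occur, although this cannot be proved in ZFC.

Theorem 2 bears on the problem of describing the portraits of polynomial fields in terms of their coefficients, which Coppel [C] raised for degree two. In high odd degree, no such description can be explicit enough to test whether a box of coefficients contains a given portrait.

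### 6.2 Instability of the list of portraits

Take a computable Cantor set of positive measure in $\mathbb R_+$, constructed by removing rational middle intervals. Let $\Omega$ be the union of the gaps of odd generations.

By Theorem 3, $\Pi$ occurs in generic unfoldings when $\lambda(v)$ lies in a gap of odd generation, and does not occur when it lies in a gap of even generation. Both kinds of gaps accumulate at every point of the Cantor set. So even the list of occurring portraits fails to be locally constant along $\mathbf T$ for a set of values of $\lambda$ of positive measure.

### 6.3 Where decidability ends

**Problem 1.** Does Theorem 1 hold with a structurally stable portrait $\Pi$?

Our proof uses the exact persistence of the saddle-nodes $E$ and $N$ in (8) and (9), so it does not answer this question.

**Problem 2.** What are the smallest codimension in Theorem 1 with a non-recursive set $\mathcal N$, and the smallest degree in Theorem 2?

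**Problem 3.** Is the occurrence of a portrait decidable for generic unfoldings of fields all of whose singular points are hyperbolic? Is it decidable for generic unfoldings of a single singular point?
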